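\documentclass[11pt,preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Reversal of the Scalar Casimir Force by Constant Lorentz-Violating Vectors with Non-Commuting Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ real scalar fields between two parallel plates, coupled in a CPT-even, aether-like way to any number of constant vectors of any orientation. The couplings are matrices and need not commute, so the known effective-metric formula does not apply. We obtain the Casimir energy exactly for matrix Robin boundary conditions. We prove that two Dirichlet or two Neumann plates attract whenever the background preserves one of three discrete symmetries. We then solve a two-field model of positive energy that breaks all three. For massive fields and arbitrarily weak couplings, all the usual signs are reversed at large distances: Dirichlet plates repel, Neumann plates repel, and mixed plates attract. For strong couplings, Dirichlet plates repel at every distance and for every mass.
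\end{abstract}

\maketitle

\section{Introduction}

Casimir showed that two neutral conducting plates attract because they change the zero-point energy of the electromagnetic field \cite{Casimir}, and the force has since been measured accurately \cite{Lamoreaux,Bordag}. For a real scalar field of mass $\mu$ between plates of area $L^2$ at distance $a$, Dirichlet and Neumann conditions give the same energy,
\begin{equation}
\frac{E^{(0)}(a)}{L^2}=-\frac{\mu^2}{8\pi^2a}\sum_{l=1}^\infty\frac{K_2(2la\mu)}{l^2},
\end{equation}
and an attractive force. One plate of each kind gives repulsion. Robin conditions were treated in \cite{Romeo}.

Lorentz violation (LV) by constant background tensors, which may arise in string theory \cite{KS}, changes the spectrum and hence this energy. An aether-like coupling to one vector was studied in \cite{Cruz2017}. Bezerra de Mello and Cruz \cite{MC} considered two orthogonal vectors along the coordinate axes, leaving aside light-like vectors and Robin conditions. Later work added a magnetic field \cite{Erdas} and treated rectangular cavities \cite{Cruz2026}. The most general parallel-plate result we know of in this sector is due to Escobar, Mart\'in-Ruiz, Franca and Garcia \cite{Escobar2020}. For one field with an arbitrary kinetic tensor $h^{\mu\nu}$,
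\begin{equation}
\label{known}
E_C(a)=\sqrt{\frac{h^{33}}{\det h}}\;E^{(0)}\!\left(\frac{a}{\sqrt{-h^{33}}}\right).
\end{equation}
Recently this formula was extended to theories with several branches, provided that each branch has its own effective metric and the plates do not mix them \cite{Escobar2026}. In all these parallel-plate results, LV rescales the force and never changes its sign.

Attraction between mirror-image bodies is guaranteed in ordinary vacuum by the theorems of Kenneth and Klich \cite{KK} and Bachas \cite{Bachas}. They can be evaded in chiral media \cite{JW} and in CPT-odd electrodynamics \cite{FIQ}. There the polarization rotates over a length set by a dimensionful parameter, and the sign of the force depends on the distance.

In this paper we allow several scalar fields and promote the dimensionless CPT-even couplings of \cite{MC} to matrices. When these do not commute, the plates in general convert one branch into another. We obtain three results.
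\begin{itemize}
\item The Casimir energy is given exactly by Eq.~\eqref{main}, for any number of fields and vectors and for matrix Robin conditions.
\item Two Dirichlet or two Neumann plates attract at all distances if the Lagrangian is invariant under $t\to-t$, or $(x,y)\to(-x,-y)$, or $z\to-z$. The first two cases require no mirror symmetry.
\item Without these symmetries the force can be reversed. This happens at large distances for arbitrarily weak LV, Eqs.~\eqref{asD}, \eqref{asN} and \eqref{asM}, and at all distances for strong LV, Eqs.~\eqref{massless} and \eqref{allmass}.
\end{itemize}
The first result adapts the contour and scattering methods \cite{vanKampen,LMR}, together with the first-order formalism and impedance matrices of anisotropic elasticity \cite{Stroh,LB}. To our knowledge, the last is the first reversal of the scalar Casimir force by a CPT-even aether-like background.

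The paper is organized as follows. Section~\ref{Model} defines the theory. In Section~\ref{Cas} we derive the energy for Robin conditions and then determine the sign of the force for Dirichlet, Neumann and mixed conditions. Section~\ref{Concl} contains our conclusions. We set $\hbar=c=1$ and use the signature $(+,-,-,-)$.

\section{Model Setup}
\label{Model}

Let $\phi$ be a column of $N$ real fields, $u_r^\mu$ a finite set of constant vectors, and $\Lambda_r$ and $M^2$ real symmetric $N\times N$ matrices. We take
\begin{equation}
\label{lag}
{\cal L}=\frac12\left[\partial_\mu\phi^TK^{\mu\nu}\partial_\nu\phi-\phi^TM^2\phi\right],
\qquad K^{\mu\nu}=\eta^{\mu\nu}\mathbf 1+\sum_r\Lambda_ru_r^\mu u_r^\nu .
\end{equation}
The model of \cite{MC} has $N=1$ and two vectors. The field equation is
\begin{equation}
\label{KG}
\left(K^{\mu\nu}\partial_\mu\partial_\nu+M^2\right)\phi=0,
\end{equation}
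and the energy density and the energy flux along $z$ are
\begin{equation}
T^{00}=\frac12\left[\dot\phi^TK^{00}\dot\phi-\partial_i\phi^TK^{ij}\partial_j\phi+\phi^TM^2\phi\right],
\qquad T^{30}=\dot\phi^TK^{3\nu}\partial_\nu\phi .
\end{equation}
The couplings need not be small. We require only positive energy: $K^{00}$, the $3N\times3N$ matrix $(-K^{ij})$ and $M^2$ are positive definite. For Dirichlet, Neumann and mixed conditions we also allow $M^2=0$. A linear redefinition of $\phi$ sets $K^{33}=-\mathbf 1$, which we assume from now on.

Let $\Pi=-K^{3\nu}\partial_\nu\phi$. On the plates we impose
\begin{equation}
\label{BC}
\left.(A_0\phi-B_0\Pi)\right|_{z=0}=0,\qquad \left.(A_a\phi+B_a\Pi)\right|_{z=a}=0 .
\end{equation}
On each plate, $A$ and $B$ are commuting, real symmetric, positive semidefinite matrices with $A+B>0$. The Dirichlet condition (D) is $(A,B)=(\mathbf 1,0)$ and the Neumann condition (N) is $(0,\mathbf 1)$. It is $\Pi=0$ that cancels the flux $T^{30}$, and it reduces to $\partial_z\phi=0$ for the vectors used in \cite{MC}.

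After treating the general theory, we examine two models.

The \emph{first model} is any theory \eqref{lag} that is invariant under one of the following transformations, acting on the coordinates only. Here and below $\alpha,\alpha'\in\{1,2\}$.
\begin{itemize}
\item[(i)] $t\to-t$, that is, $K^{0\alpha}=K^{03}=0$.
\item[(ii)] $(x,y)\to(-x,-y)$, that is, $K^{0\alpha}=K^{\alpha3}=0$.
\item[(iii)] $z\to-z$, that is, $K^{03}=K^{\alpha3}=0$.
\end{itemize}

The \emph{second model} is the doublet
\begin{equation}
\label{doublet}
{\cal L}=\frac12\left[\partial_\mu\phi^T\partial^\mu\phi-\mu^2\phi^T\phi\right]
+\dot\phi^T\left(\lambda_1\sigma_3\partial_z+\lambda_2\sigma_1\partial_x\right)\phi ,
\qquad \lambda_1,\lambda_2>0,
\end{equation}
where $\sigma_i$ are the Pauli matrices. It arises from the light-like vectors $(1,0,0,\pm1)$ with $\Lambda=\pm\lambda_1\sigma_3/2$ and $(1,\pm1,0,0)$ with $\Lambda=\pm\lambda_2\sigma_1/2$. The couplings drop out of $T^{00}$, so the energy is positive for all their values. The dispersion relation is
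\begin{equation}
\label{disp}
\omega=\sqrt{\mu^2+k_x^2+k_y^2+k_z^2+\epsilon^2}\pm\epsilon,\qquad \epsilon^2=\lambda_1^2k_z^2+\lambda_2^2k_x^2 .
\end{equation}

\section{Lorentz symmetry violation and the sign of the Casimir force}
\label{Cas}

Our aim is to find the Casimir energy $E_C$ and the sign of the pressure $P_C=-\partial_aE_C/L^2$. The allowed values of $k_z$ are in general not equally spaced, so we use a contour integral in place of the Abel-Plana formula.

\subsection{Robin boundary conditions}

\subsubsection{Normal modes}

Write $(\phi,\Pi)=e^{-i\omega t+ik_\alpha x^\alpha}(f(z),p(z))$, with real $\vec k=(k_1,k_2)=(k_x,k_y)\neq0$. Equation~\eqref{KG} becomes
\begin{equation}
\label{ode}
f'=\beta f+p,\qquad p'=Vf+\beta p,\qquad V=C+\beta^2,
\end{equation}
where
\begin{equation}
\beta=-i\omega K^{03}+ik_\alpha K^{\alpha3},\qquad
C=M^2-\omega^2K^{00}+2\omega k_\alpha K^{0\alpha}-k_\alpha k_{\alpha'}K^{\alpha\alpha'} .
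\end{equation}
With $D_if=(ik_xf,ik_yf,f')$, define the real quantities
\begin{equation}
m=f^\dagger K^{00}f,\qquad w=\im\left(f^\dagger K^{0i}D_if\right),\qquad
u=f^\dagger M^2f-(D_if)^\dagger K^{ij}D_jf .
\end{equation}
Positivity of the energy gives $u>0$ whenever $(f,p)\ne0$. Every solution of \eqref{ode} satisfies
\begin{equation}
\label{id}
(f^\dagger p)'=u+2\omega w-\omega^2m ,
\end{equation}
while the conditions \eqref{BC} imply
\begin{equation}
\label{bsign}
f^\dagger p\,|_{z=0}\ge0\ge f^\dagger p\,|_{z=a}.
\end{equation}
Put $\theta=i\bar\omega/\im\omega$ for non-real $\omega$, and $\theta=1$ for $\omega=0$. Then $\re\theta=1$ and, for any nonzero solution,
\begin{equation}
\label{mono}
\re\left(\theta f^\dagger p\right)'=u+|\omega|^2m>0 .
\end{equation}
This contradicts \eqref{bsign}, so all eigenfrequencies are real and nonzero.

The eigenfrequencies $\omega_n$ are the zeros of the determinant $\Delta(\omega)$ of the linear map that sends $(f(0),p(0))$ to the two left-hand sides of \eqref{BC}. Integrating \eqref{id} for an eigenmode gives
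\begin{equation}
\label{norm}
2\omega_n\int_0^a(\omega_nm-w)\,dz\ge\int_0^a(u+\omega_n^2m)\,dz>0 .
\end{equation}
Thus the conserved Klein-Gordon norm, $2\int(\omega_nm-w)dz$, has the sign of $\omega_n$. Canonical quantization with modes of unit norm gives the vacuum energy
\begin{equation}
\label{E0}
E_0=\frac{L^2}{8\pi^2}\int d^2k\sum_{\omega_n>0}\omega_n .
\end{equation}

The order of each zero of $\Delta$ equals the number of independent modes. Otherwise there would be a Jordan chain: an analytic family of solutions $(f,p)$, equal to an eigenmode $(f_n,p_n)$ at $\omega_n$, that obeys \eqref{BC} up to $O((\omega-\omega_n)^2)$. Then $[f_n^\dagger p-p_n^\dagger f]_0^a$ would be of second order. By \eqref{ode}, its first-order term is $-2(\omega-\omega_n)\int(\omega_nm-w)dz$, which does not vanish by \eqref{norm}.

\subsubsection{Casimir energy}

Let $\omega$ be non-real or zero. By \eqref{mono}, no solution is proportional to $e^{iqz}$ with real $q$, because $f^\dagger p$ would be constant. The $2N$-dimensional solution space therefore splits into solutions that decay as $z\to+\infty$ and solutions that decay as $z\to-\infty$. By \eqref{mono} again, $\re(\theta f^\dagger p)$ is negative on the former and positive on the latter. In particular $f(0)$ determines the solution in each subspace, and both have dimension $N$. We may write them as
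\begin{equation}
p=\mp Z_\pm f,\qquad f(z)=e^{\mp zX_\pm}f(0),\qquad X_\pm=Z_\pm\mp\beta .
\end{equation}
The matrices $X_\pm$ are the unique solutions of
\begin{equation}
X_\pm^2\pm2\beta X_\pm=C
\end{equation}
whose eigenvalues have positive real part. They are analytic in $\omega$, and $\re(\theta f^\dagger Z_\pm f)>0$ for $f\neq0$.

If $(A+BZ_\pm)f=Bv$, then $Af=B(v-Z_\pm f)$, and so $f^\dagger(v-Z_\pm f)\ge0$. Hence
\begin{equation}
\label{inv}
\re\left(\theta f^\dagger Z_\pm f\right)\le|\theta|\,|f|\,|v| .
\end{equation}
Taking $v=0$ shows that $A+BZ_\pm$ is invertible. We can therefore define the reflection matrices
\begin{equation}
r_0=(A_0+B_0Z_+)^{-1}(A_0-B_0Z_-),\qquad r_a=(A_a+B_aZ_-)^{-1}(A_a-B_aZ_+).
\end{equation}
Now insert $f=e^{-zX_+}v_1+e^{-(a-z)X_-}v_2$ in \eqref{BC}. The map $(v_1,v_2)\mapsto(f(0),p(0))$ has determinant $e^{-a\tr X_-}\det(Z_++Z_-)\neq0$, and we find
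\begin{equation}
\label{fact}
\Delta=e^{a\tr X_-}\;\frac{\det(A_0+B_0Z_+)\det(A_a+B_aZ_-)}{\det(Z_++Z_-)}\;F,
\qquad F=\det\left(\mathbf 1-r_0e^{-aX_-}r_ae^{-aX_+}\right).
\end{equation}
The function $F$ has no zeros and tends to $1$ as $a\to\infty$, which fixes the branch of $\ln F$.

We need a bound on $F$ in the sectors $\pi/4\le|\arg\omega|\le\pi/2$. Let $\rho_0=(|\omega|^2+k^2)^{1/2}\geq 1/a$. By scaling, $X_\pm/\rho_0$ and $Z_\pm/\rho_0$ are continuous functions of $(\omega/\rho_0,\vec k/\rho_0,M^2/\rho_0^2)$. These variables lie in a compact set on which \eqref{mono} holds. Hence, for some $c_0>0$,
\begin{equation}
\|e^{-aX_\pm}\|=O(e^{-c_0a\rho_0}),\qquad \re(\theta f^\dagger Z_\pm f)\ge c_0\rho_0|f|^2 .
\end{equation}
By \eqref{inv}, $r_0=\mathbf 1-(A_0+B_0Z_+)^{-1}B_0(Z_++Z_-)$ is bounded, and so is $r_a$. Thus $\ln F$ and $\partial_a\ln F$ decay exponentially in $\rho_0$.

At $\rho_0=0$, $\ln F$ is continuous if $M^2>0$. If $M^2=0$ and the conditions are D or N, then $F$ depends only on $a\rho_0$ and the direction of $(\omega,\vec k)$. For small $a\rho_0$ it behaves as $(a\rho_0)^N$ for equal plates and as a constant for mixed ones, so $\ln F$ is integrable.

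Rescaling $p$ by $1+|\omega|$ in \eqref{ode} shows that $\Delta$ is entire of exponential type. Hadamard's factorization gives $\Delta'/\Delta={\rm const}+\sum_n[(\omega-\omega_n)^{-1}+\omega_n^{-1}]$, with $\sum_n\omega_n^{-2}<\infty$. Let $\Gamma$ run along straight rays from $e^{i\pi/4}\infty$ to $0$ and on to $e^{-i\pi/4}\infty$. Integrating term by term, with a cutoff $\delta>0$,
\begin{equation}
\sum_{\omega_n>0}\omega_ne^{-\delta\omega_n}=\frac1{2\pi i}\int_\Gamma d\omega\,\omega e^{-\delta\omega}\,\partial_\omega\ln\Delta .
\end{equation}
The first factor in \eqref{fact} gives a term proportional to $a$ and independent of the boundary conditions. This is the bulk vacuum energy. The second gives the self-energies of the plates, which do not depend on $a$. Both are removed by the usual subtraction. In the remaining term we integrate by parts, let $\delta\to0$ and rotate $\Gamma$ to the imaginary axis, as the bounds above allow. The result is
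\begin{equation}
\label{main}
\frac{E_C}{L^2}=\frac1{16\pi^3}\int_{-\infty}^{\infty}d\xi\int d^2k\;
\ln\det\left(\mathbf 1-r_0e^{-aX_-}r_ae^{-aX_+}\right)\Big|_{\omega=i\xi}.
\end{equation}
It is real, since $\vec k\to-\vec k$ conjugates the integrand.

As a check, take $N=1$ with kinetic tensor $h^{\mu\nu}$, mass $\mu$, and $A_0=A_a=1$. Then $Z_\pm=\sqrt V$, and $|h^{33}|V-\mu^2$ is a quadratic form in $(\xi,\vec k)$ with determinant $\det h/h^{33}$. We complete the square in $\xi$ by a contour shift, during which $\re V>0$, and obtain
\begin{equation}
\frac{E_C}{L^2}=\sqrt{\frac{h^{33}}{\det h}}\int_\mu^\infty\frac{x\,dx}{4\pi^2}\sqrt{x^2-\mu^2}\,
\ln\left[1-\frac{(1-\tilde B_0x)(1-\tilde B_ax)}{(1+\tilde B_0x)(1+\tilde B_ax)}e^{-2\tilde ax}\right],
\end{equation}
where a tilde denotes division by $\sqrt{-h^{33}}$. This is the energy of \cite{Romeo}, extended to nonzero mass and rescaled as in \eqref{known}. It covers the light-like and Robin cases left aside in \cite{MC}, and it reduces to \eqref{known} for Dirichlet plates.\footnote{For a time-like vector with coupling $\lambda_1$, the energies in \cite{MC} are $1+\lambda_1$ times ours and those of \cite{Escobar2020}. The factor disappears when the modes are normalized with the canonical momentum $(1+\lambda_1)\dot\phi$.}

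\subsection{Dirichlet boundary condition}

From now on $\omega=i\xi$ unless stated otherwise.

\subsubsection{First model}

We show that $P_C<0$ for all $a>0$ in each of the three cases.

\emph{Case (i).} Here $w=0$, so $(f^\dagger p)'=u+\xi^2m$. This is a positive Hermitian form in $(f,f')$, and \eqref{ode} is its Euler-Lagrange equation. Define $Z_{\rm D}$ and $Z_{\rm N}$ by $p(a)=Zf(a)$ for solutions that obey D or N at $z=0$. Then $v^\dagger Z_{\rm N}v$, $v^\dagger Z_-v$ and $v^\dagger Z_{\rm D}v$ are the minima of $\int(u+\xi^2m)dz$ over functions with $f(a)=v$, taken respectively on $[0,a]$, on $(-\infty,a]$, and on $[0,a]$ with $f(0)=0$. Restricting the second minimizer to $[0,a]$, and extending the third by zero, gives
\begin{equation}
\label{order}
0<Z_{\rm N}<Z_-<Z_{\rm D}.
\end{equation}
The inequalities are strict because the minimizer on the half-line vanishes nowhere.

Let the columns of $Y$ and $\tilde Y$ be the $f$ and $p$ components of a basis of solutions that obey the condition at $z=0$. For a Dirichlet plate at $z=a$ we have $\Delta\propto\det Y(a)$. Since $Y'=(\beta+Z)Y$ and $X_-=\beta+Z_-$, Eq.~\eqref{fact} gives
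\begin{equation}
\label{dD}
\partial_a\ln F=\tr(Z-Z_-).
\end{equation}
For $Z=Z_{\rm D}$ this is positive, and so $P_C<0$.

\emph{Case (ii).} Now $\beta=\xi K^{03}$ and $C>0$ are real and symmetric. For $\Psi=(f,p)$, Eq.~\eqref{ode} reads
\begin{equation}
J\Psi'={\cal H}\Psi,\qquad
J=\begin{pmatrix}0&\mathbf 1\\ \mathbf 1&0\end{pmatrix},\qquad
{\cal H}=\begin{pmatrix}C+\beta^2&\beta\\ \beta&\mathbf 1\end{pmatrix}>0 .
\end{equation}
We diagonalize the two quadratic forms simultaneously. This gives real coordinates $(\psi_1,\psi_2)$ with $\Psi^TJ\Psi=|\psi_1|^2-|\psi_2|^2$, in which $\psi_1'=Q_1\psi_1$ and $\psi_2'=-Q_2\psi_2$ with $Q_1,Q_2$ symmetric and positive definite.

The boundary condition selects an $N$-dimensional subspace on which $\Psi^TJ\Psi=0$. Such a subspace has the form $\psi_2=O\psi_1$ with $O$ orthogonal. It is the same on both plates, so we may absorb $O$ into $\psi_2$. With $U_i=e^{-aQ_i}$ we obtain $F=\det(\mathbf 1-U_1U_2)$ and
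\begin{equation}
\partial_a\ln F=\tr\left[Q_1U_1\,(U_2^{-1}-U_1)^{-1}\right]+\tr\left[Q_2U_2\,(U_1^{-1}-U_2)^{-1}\right].
\end{equation}
Each term is the trace of a product of two positive definite matrices, and so $P_C<0$.

\emph{Case (iii).} Now $\beta=0$ and $\ln F=\tr\ln(\mathbf 1-e^{-2a\sqrt C})$. The matrix $C$ need not be Hermitian, and we must integrate over $\xi$ before deciding the sign.

Fix $\vec k$ and consider the roots $\omega$ of $\det(C(\omega)+s)=0$ for complex $s$. Evaluating on a unit null vector gives $m\omega^2-2w\omega-u=s$, with $m,u>0$ and $w$ real. Therefore no root is real when $\im s\ne0$, and
\begin{equation}
\left(m|\omega|^2+u+\re s\right)\im\omega=\im s\,\re\omega .
\end{equation}
For $\re s>0$ no root lies on the imaginary axis, so the sum $\Omega(s)$ of the roots with $\re\omega>0$ is analytic. For $s>0$ it is positive and grows like $\sqrt s$. When $\re s>0$ and $\im s>0$, these roots are exactly those with $\im\omega>0$. Hence $\Omega$ continues analytically to the whole upper half-plane, with $\im\Omega>0$.

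A nonnegative function on $(0,\infty)$ with such a continuation has the form
\begin{equation}
\Omega(s)=\Omega_0+\Omega_1s+\int_{(0,\infty)}\frac{s}{s+t}\,d\nu(t),
\end{equation}
where $\nu$ is a positive measure with $\int d\nu/(1+t)<\infty$ (Theorem 6.2 of \cite{SSV}). The growth of $\Omega$ forces $\Omega_1=0$ and $\nu\neq0$.

By residues, $\int\frac{d\xi}{2\pi}\tr(C+s)^{-1}=\Omega'(s)$. The Hermitian part of $C(i\xi)$ is positive and grows like $\xi^2$, so we may invert the Laplace transform in $s$:
\begin{equation}
\int\frac{d\xi}{2\pi}\tr e^{-xC}=\int xt\,e^{-xt}\,d\nu(t).
\end{equation}
We combine this with
\begin{equation}
\ln\left(\mathbf 1-e^{-2a\sqrt C}\right)=-\frac a{\sqrt\pi}\sum_{l=1}^\infty\int_0^\infty \frac{dx}{x^{3/2}}\,e^{-l^2a^2/x}e^{-xC}
\end{equation}
and find
\begin{equation}
\int\frac{d\xi}{2\pi}\ln F=-\int\frac{a\sqrt t}{e^{2a\sqrt t}-1}\,d\nu(t).
\end{equation}
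The right-hand side has a positive derivative in $a$, and so $P_C<0$ once more.

\subsubsection{Second model}

For the doublet \eqref{doublet}, define
\begin{equation}
\rho^2=\xi^2+k^2+\mu^2,\quad b_1=\lambda_1\xi,\quad b_2=2\lambda_2\xi k_x,\quad
\gamma^2=\rho^2+b_1^2,\quad g=\sqrt{1+\lambda_1^2}.
\end{equation}
Then $\beta=b_1\sigma_3$ and $V=\gamma^2+ib_2\sigma_1$. With $Y$ and $\tilde Y$ as above, put
\begin{equation}
d_{\rm D}=\det Y,\qquad d_{\rm N}=\det\tilde Y,\qquad
W=\tilde Y\adj Y=y_0+iy_1\sigma_1+y_2\sigma_2+y_3\sigma_3 .
\end{equation}
For $2\times2$ matrices the adjugate is linear, reverses products and sends $\sigma_i$ to $-\sigma_i$. Equation~\eqref{ode} therefore gives $d_{\rm D}'=\tr W$, $d_{\rm N}'=\tr(V\adj W)$ and $W'=[\beta,W]+Vd_{\rm D}+d_{\rm N}$. In components,
\begin{equation}
\label{minors}
\begin{gathered}
d_{\rm D}'=2y_0,\qquad d_{\rm N}'=2\gamma^2y_0+2b_2y_1,\\
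y_0'=\gamma^2d_{\rm D}+d_{\rm N},\qquad y_1'=b_2d_{\rm D}-2b_1y_2,\qquad y_2'=-2b_1y_1 .
\end{gathered}
\end{equation}
The vector $\vec y=(y_0,y_1)$ thus obeys a closed equation,
\begin{equation}
\vec y\,''=G\vec y,\qquad G=\begin{pmatrix}4\gamma^2&2b_2\\2b_2&4b_1^2\end{pmatrix}.
\end{equation}
The eigenvectors of $G$ are $(1,\tau)$ and $(-\tau,1)$, with eigenvalues $\kappa_+^2$ and $\kappa_-^2$, where
\begin{equation}
\kappa_\pm^2=2\rho^2+4b_1^2\pm2R,\qquad R=\sqrt{\rho^4+b_2^2},\qquad \tau=\frac{b_2}{R+\rho^2}\in(-1,1).
\end{equation}
Here $\kappa_+>0$, while $\kappa_-$ is either nonnegative or imaginary.

Let $\vec e_{\rm D}=(1,0)$ and $\vec e_{\rm N}=(\gamma^2,b_2)$, and let $I,I'\in\{{\rm D},{\rm N}\}$ be the conditions at $z=0$ and $z=a$. The initial data are $(Y,\tilde Y)=(0,\mathbf 1)$ for D and $(\mathbf 1,0)$ for N. By \eqref{minors}, $\vec y(0)=0$, $\vec y\,'(0)=\vec e_I$ and $d_{I'}'=2\vec e_{I'}\cdot\vec y$. Up to a constant sign,
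\begin{equation}
\label{Delta2}
\Delta=d_{I'}(a)=1-\delta_{II'}+4\,\vec e_{I'}\cdot\frac{\sinh^2(a\sqrt G/2)}{G}\,\vec e_I .
\end{equation}
According to \eqref{fact}, $F$ is $\Delta$ divided by its leading exponential at large $a$. For two Dirichlet plates this gives
\begin{equation}
\label{ED}
\frac{E_C^{\rm DD}}{L^2}=\int\frac{d\xi\,d^2k}{16\pi^3}\left[2\ln\left(1-e^{-a\kappa_+}\right)+\ln\left(1+\tau^2H^2\right)\right],
\qquad H=\frac{\kappa_+\sinh(a\kappa_-/2)}{\kappa_-\sinh(a\kappa_+/2)} .
\end{equation}
The first term has the familiar attractive form. The second is nonnegative, because $H$ is real, and it has no analogue for one field. We now show that it dominates in three regimes.

\begin{itemize}
\item \emph{Large distances, for $\mu>0$ and any $\lambda_1,\lambda_2>0$.}

Let $\Phi=\kappa_+-\re\kappa_-$. Since $R\ge\rho^2$, we have $\kappa_+\ge2\gamma$ and $\re\kappa_-\le2|b_1|$. Using $\gamma^2=\mu^2+k^2+g^2\xi^2\le g^2\rho^2$ and the Cauchy-Schwarz inequality,
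\begin{equation}
\label{Philow}
\Phi\ge2(\gamma-|b_1|)\ge\frac1g\max\left\{2\sqrt{\mu^2+k^2},\ \rho\right\}.
\end{equation}
The minimum of $\Phi$ is $2\mu/g$. It is attained only at $\vec k=0$, $\xi=\pm\lambda_1\mu/g$, where $\gamma=g\mu$ and $|b_1|=\lambda_1^2\mu/g$.

We have $(1-e^{-a\kappa_+})^2H^2\le a^2\kappa_+^2e^{-a\Phi}$, so $F\to1$ uniformly as $a\to\infty$. Up to powers of $a$, replacing $\ln F$ by $F-1$ changes the integral by $O(e^{-4a\mu/g})$, and the terms of $F-1$ without $H$ contribute $O(e^{-2a\mu})$. Both are negligible compared with $e^{-2a\mu/g}$, because $g>1$.

Near the two minima, the remaining term equals $(\tau\kappa_+/\kappa_-)^2e^{-a\Phi}$ up to an exponentially small relative error. To leading order in $\vec k$ and in the displacement $\delta\xi$,
\begin{equation}
\Phi\simeq\frac{2\mu}g+\frac{\delta\xi^2+(1+\lambda_2^2)k_x^2+k_y^2}{g\mu},\qquad
\left(\frac{\tau\kappa_+}{\kappa_-}\right)^2\simeq\frac{\lambda_2^2\,g^6\,k_x^2}{\lambda_1^2(1+2\lambda_1^2)^2\mu^2}.
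\end{equation}
Laplace's method then gives, as $a\mu\to\infty$ at fixed couplings,
\begin{equation}
\label{asD}
\frac{E_C^{\rm DD}}{L^2}={\cal E}(a)\left[1+O\!\left(\frac1{a\mu}\right)\right],\qquad
P_C^{\rm DD}\simeq\frac{2\mu}g\,{\cal E}(a)>0,
\end{equation}
where
\begin{equation}
{\cal E}(a)=\frac{\lambda_2^2\,(1+\lambda_1^2)^{17/4}}{16\pi^{3/2}\lambda_1^2(1+2\lambda_1^2)^2(1+\lambda_2^2)^{3/2}}\,
\frac{\mu^{1/2}}{a^{5/2}}\,\exp\left(-\frac{2a\mu}{\sqrt{1+\lambda_1^2}}\right).
\end{equation}
The pressure follows from the same estimates after differentiating under the integral. The plates repel, however small the two couplings are.

\item \emph{All distances, for $\mu=0$.}

Assume $\lambda_2\le1\le\lambda_1$. For any mass we then have $|b_2|\le\rho^2$ and $\kappa_+^2\kappa_-^2=16b_1^2\gamma^2-4b_2^2\ge16b_1^4$. Thus $\kappa_-$ is real and $\kappa_++\kappa_-\ge4|b_1|$. It follows that
\begin{equation}
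\label{bounds}
\Phi=\frac{4R}{\kappa_++\kappa_-}\le\frac{\sqrt2\,\rho^2}{|b_1|},\qquad
|\tau|\ge\frac{|b_2|}{(1+\sqrt2)\rho^2},\qquad e^{-a\Phi}\le H^2\le1 .
\end{equation}
The bounds on $H$ hold because $(1-e^{-x})/x$ decreases and $\sinh x/x$ increases. By concavity of the logarithm,
\begin{equation}
\label{lnF}
\ln F\ge2\ln\left(1-e^{-2a\gamma}\right)+\tau^2\ln\left(1+e^{-a\Phi}\right).
\end{equation}

For $\mu=0$, the first term contributes $-\pi^2/(720ga^3)$ to $E_C/L^2$. The functions $\tau$ and $\Phi$ are homogeneous of degrees $0$ and $1$, so the second term contributes $7\pi^2\langle\tau^2\Phi^{-3}\rangle/(1440a^3)$. The average is over the sphere $\rho=1$. From \eqref{bounds} and $\langle|\xi|^5k_x^2\rangle=1/48$,
\begin{equation}
\langle\tau^2\Phi^{-3}\rangle\ge\frac{\lambda_1^3\lambda_2^2}{12(8+6\sqrt2)}>\frac{\lambda_1^3\lambda_2^2}{198}.
\end{equation}
Since $E_C\propto a^{-3}$, we conclude that
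\begin{equation}
\label{massless}
P_C^{\rm DD}=\frac{3E_C^{\rm DD}}{aL^2}\ge\frac{\pi^2}{480a^4}\left[\frac{7\lambda_1^3\lambda_2^2}{198}-\frac2{\sqrt{1+\lambda_1^2}}\right].
\end{equation}
This is positive whenever $\lambda_2\le1$ and $\lambda_1^2\lambda_2\ge8$, for example at $\lambda_1=3$, $\lambda_2=1$.

\item \emph{All distances and all masses.}

Assume $\lambda_2\le1$ and $\lambda_1\ge20$. From \eqref{ED},
\begin{equation}
P_C^{\rm DD}=\int\frac{d\xi\,d^2k}{16\pi^3}\left[-\frac{2\kappa_+}{e^{a\kappa_+}-1}
+\frac{\tau^2H^2}{1+\tau^2H^2}\left(\kappa_+\coth\frac{a\kappa_+}2-\kappa_-\coth\frac{a\kappa_-}2\right)\right].
\end{equation}
The first term is at most a numerical constant times $a^{-1}e^{-3a\gamma/2}$ in modulus. As $3\gamma/2\ge\mu+\frac12\sqrt{g^2\xi^2+k^2}$, its contribution is at least $-c_1e^{-a\mu}/(\lambda_1a^4)$.

The second term is nonnegative everywhere. We keep only the cube $\ell\le\xi,k_x,k_y\le2\ell$, where $\ell=\lambda_1\bar\mu/20$ and $\bar\mu=\mu+1/a$. There $3\ell^2\le\rho^2\le13\ell^2$ and $a\kappa_+\ge2ab_1\geq40$. Equations~\eqref{Philow} and \eqref{bounds} give $\bar\mu/20\le\Phi\le\bar\mu$ and $\tau\ge\lambda_2/16$.

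By convexity of $x\coth x$, the factor in parentheses is at least $\Phi\,[1-2/(a\kappa_+)]\ge\Phi/2$. The second term is therefore at least $\frac14\tau^2\Phi e^{-a\Phi}$ on a cube of volume $\ell^3$. Using $\bar\mu\ge1/a$,
\begin{equation}
\label{allmass}
P_C^{\rm DD}\ge\frac{e^{-a\mu}}{\lambda_1a^4}\left(c_2\lambda_1^4\lambda_2^2-c_1\right),
\end{equation}
where $c_1,c_2>0$ are numerical constants. Once $\lambda_1^2\lambda_2$ exceeds a fixed number, the plates repel for every $a>0$ and every $\mu\ge0$.
\end{itemize}

The repulsion does not rely on superluminal propagation. The group velocities of \eqref{disp} are bounded by $v=\lambda+\sqrt{1+\lambda^2}$, where $\lambda=\max(\lambda_1,\lambda_2)$. Replacing $\partial_t$ by $v\partial_t$ in \eqref{doublet} gives another theory of the class \eqref{lag}. All its frequencies, and hence $E_C$, are divided by $v$, and none of its group velocities exceeds $1$.

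A stable separation is also possible. Take $\lambda_1=4$, $\lambda_2=1$ and $\mu>0$, and add one ordinary massless Dirichlet field. The bracket in \eqref{massless} then exceeds $1$. We rescale the momenta by $a$ and apply Fatou's lemma, with \eqref{lnF} supplying an integrable lower bound. This shows that the total energy tends to $+\infty$ as $a\to0$. At large $a$ the massless field dominates, and the energy tends to zero from below. It therefore has a global minimum at a finite distance.

\subsection{Neumann boundary condition}

\subsubsection{First model}

In case (ii) the Dirichlet proof applies unchanged, since $\Psi^TJ\Psi$ also vanishes for $p=0$. In case (iii) we have $r_0=r_a=-\mathbf 1$, and $F$ is the same as for Dirichlet plates.

In case (i) we have $\Delta\propto\det\tilde Y(a)$ and $\tilde Y'=(\beta+VZ^{-1})\tilde Y$. The same equation, applied to $\tilde Y=Z_-e^{zX_-}$, gives $\tr X_-=\tr(\beta+VZ_-^{-1})$. Hence
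\begin{equation}
\partial_a\ln F=\tr\left[V\left(Z_{\rm N}^{-1}-Z_-^{-1}\right)\right].
\end{equation}
Here $\beta^\dagger=-\beta$, so $u+\xi^2m=|p|^2+f^\dagger Vf$ and therefore $V>0$. By \eqref{order} the trace is positive. Thus $P_C<0$ in all three cases.

\subsubsection{Second model}

We resolve $\vec e_{\rm N}$ along the eigenvectors of $G$ in \eqref{Delta2}. This gives Eq.~\eqref{ED} with $\tau$ replaced by
\begin{equation}
\tau_{\rm N}=\frac{b_2-\gamma^2\tau}{\gamma^2+b_2\tau}.
\end{equation}
Since $b_2\tau\ge0$, we have $|\tau_{\rm N}|\le1+\lambda_2$, and the estimates leading to \eqref{asD} still hold. At the minima of $\Phi$,
\begin{equation}
\frac{\tau_{\rm N}}\tau\to1-\frac{2b_1^2}{\gamma^2}=1-\frac{2\lambda_1^4}{(1+\lambda_1^2)^2}\equiv\zeta .
\end{equation}
For $0<\lambda_1^2<1+\sqrt2$ we have $0<\zeta<1$, and as $a\mu\to\infty$,
\begin{equation}
\label{asN}
\frac{E_C^{\rm NN}}{L^2}\simeq\zeta^2{\cal E}(a),\qquad P_C^{\rm NN}\simeq\frac{2\mu}g\,\zeta^2{\cal E}(a)>0 .
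\end{equation}
Neumann plates also repel. Moreover, the Dirichlet and Neumann energies, which coincide for one field \cite{MC,Escobar2020}, are now different.

\subsection{Mixed boundary conditions}

The inversion $x^\mu\to-x^\mu$ leaves \eqref{lag} invariant and exchanges the plates, so the two mixed configurations have the same energy.

\subsubsection{First model}

In case (i), Eq.~\eqref{dD} with $Z=Z_{\rm N}$ and Eq.~\eqref{order} give $\partial_a\ln F<0$. Mixed plates therefore repel at all distances in every background invariant under $t\to-t$. We make no claim about mixed plates in cases (ii) and (iii).

\subsubsection{Second model}

Equation~\eqref{Delta2} now gives
\begin{equation}
\frac{E_C^{\rm DN}}{L^2}=\int\frac{d\xi\,d^2k}{16\pi^3}\,
\ln\left[\left(1-e^{-a\kappa_+}\right)^2\left(1-\tau\tau_{\rm N}H^2\right)
+\frac{\kappa_+^2(1+\tau^2)}{\gamma^2+b_2\tau}\,e^{-a\kappa_+}\right].
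\end{equation}
The coefficient of the last exponential is bounded, so that term contributes only $O(e^{-2a\mu})$. The term containing $H$ again dominates. For $0<\lambda_1^2<1+\sqrt2$ and $a\mu\to\infty$,
\begin{equation}
\label{asM}
\frac{E_C^{\rm DN}}{L^2}\simeq-\zeta\,{\cal E}(a),\qquad P_C^{\rm DN}\simeq-\frac{2\mu}g\,\zeta\,{\cal E}(a)<0 .
\end{equation}
Mixed plates attract, so the third of the usual signs is reversed as well.

\section{Concluding remarks}
\label{Concl}

We have obtained the Casimir energy of $N$ scalar fields coupled to arbitrary constant vectors, Eq.~\eqref{main}, to all orders in the couplings and for matrix Robin conditions. It contains the configurations of \cite{Cruz2017,MC} and the effective-metric formula of \cite{Escobar2020} as special cases.

Any one of the three discrete symmetries of the first model forces two Dirichlet or two Neumann plates to attract. The second model shows that the symmetry hypothesis cannot simply be dropped. Its Dirichlet energy \eqref{ED} can be positive, so it cannot be written as a sum of effective-metric terms \eqref{known}, each of which is negative.

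The reversal has a simple interpretation. The coupling $\lambda_1$ makes the two components drift in opposite directions along $z$. A virtual quantum that crosses the gap as one component and returns as the other is damped by $e^{-2a\mu/\sqrt{1+\lambda_1^2}}$, which is larger than the usual $e^{-2a\mu}$. The coupling $\lambda_2$ allows this conversion at the plates. Its amplitude is imaginary at imaginary frequency, so the round trip enters with the opposite sign.

For weak couplings we have established the reversal only at distances where the force is exponentially small, and we do not propose it as an experimental test of LV. The repulsion at all distances was proved for couplings of order one or larger, which would be more natural in effective descriptions of anisotropic media. The exact threshold for it, and its behavior at finite temperature, remain open.

\begin{thebibliography}{99}
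\bibitem{Casimir} H. B. G. Casimir, Proc. K. Ned. Akad. Wet. {\bf 51}, 793 (1948).
\bibitem{Lamoreaux} S. K. Lamoreaux, Phys. Rev. Lett. {\bf 78}, 5 (1997).
\bibitem{Bordag} M. Bordag, G. L. Klimchitskaya, U. Mohideen and V. M. Mostepanenko, {\it Advances in the Casimir Effect} (Oxford University Press, 2009).
\bibitem{Romeo} A. Romeo and A. A. Saharian, J. Phys. A {\bf 35}, 1297 (2002).
\bibitem{KS} V. A. Kosteleck\'y and S. Samuel, Phys. Rev. D {\bf 39}, 683 (1989).
\bibitem{Cruz2017} M. B. Cruz, E. R. Bezerra de Mello and A. Yu. Petrov, Phys. Rev. D {\bf 96}, 045019 (2017).
\bibitem{MC} E. R. Bezerra de Mello and M. B. Cruz, {\it Scalar Casimir effects in a Lorentz violation scenario induced by the presence of constant vectors}, arXiv:2210.09243.
\bibitem{Erdas} A. Erdas, {\it Casimir effect of a doubly Lorentz-violating scalar in magnetic field}, arXiv:2408.13188.
\bibitem{Cruz2026} M. B. Cruz, E. R. Bezerra de Mello and A. Mart\'in-Ruiz, {\it Probing Lorentz symmetry violation via the Casimir effect in rectangular cavities}, arXiv:2603.07938.
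\bibitem{Escobar2020} C. A. Escobar, A. Mart\'in-Ruiz, O. J. Franca and M. A. G. Garcia, {\it A non-perturbative approach to the scalar Casimir effect with Lorentz symmetry violation}, arXiv:2005.14217.
\bibitem{Escobar2026} C. A. Escobar, {\it Effective-metric formulation of Casimir energies in nonlinear scalar and electromagnetic theories}, arXiv:2606.17221.
\bibitem{KK} O. Kenneth and I. Klich, Phys. Rev. Lett. {\bf 97}, 160401 (2006).
\bibitem{Bachas} C. P. Bachas, {\it Comment on the sign of the Casimir force}, arXiv:quant-ph/0611082.
\bibitem{JW} Q.-D. Jiang and F. Wilczek, Phys. Rev. B {\bf 99}, 125403 (2019).
\bibitem{FIQ} K. Fukushima, S. Imaki and Z. Qiu, Phys. Rev. D {\bf 100}, 045013 (2019).
\bibitem{vanKampen} N. G. van Kampen, B. R. A. Nijboer and K. Schram, Phys. Lett. A {\bf 26}, 307 (1968).
\bibitem{LMR} A. Lambrecht, P. A. Maia Neto and S. Reynaud, New J. Phys. {\bf 8}, 243 (2006).
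\bibitem{Stroh} A. N. Stroh, J. Math. and Phys. {\bf 41}, 77 (1962).
\bibitem{LB} J. Lothe and D. M. Barnett, J. Appl. Phys. {\bf 47}, 428 (1976).
\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v cek, {\it Bernstein Functions: Theory and Applications}, 2nd ed. (De Gruyter, 2012).
\end{thebibliography}

\end{document}
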